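# A short proof of 𝔸¹-invariance and injectivity for non-stable K₁-functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stavrova proved that the non-stable $K_1$-functor of a reductive group scheme of isotropic rank at least 2 is $\mathbb A^1$-invariant on regular rings containing a field, and that its value on a semilocal domain of this kind injects into its value on the fraction field. Her proof rests on Panin's presentation theorem and on her $\mathbb P^1$-gluing theorem. We prove the same statements without using either. The first is replaced by translation in a homogeneous space, and the second by conjugation with fractional powers of one cocharacter.

## 1. Introduction

Let $G$ be a reductive group scheme over a commutative ring $A$. Assume that $G$ has *isotropic rank $\ge2$*: every nontrivial normal semisimple subgroup contains $\mathbb G_m^2$. Choose opposite parabolic subgroups $P^\pm$, with unipotent radicals $U^\pm$, that are *strictly proper*, meaning that they contain no simple factor of a geometric fibre. For an $A$-algebra $R$ put
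$$E(R)=\langle U^+(R),U^-(R)\rangle,\qquad K_1^G(R)=G(R)/E(R).$$
For a torus, $E=1$. We call elements of $E(R)$ *elementary*, and write $\equiv$ for equality modulo $E$.

**Theorem A.** *If $A$ is a regular ring containing a field, then $K_1^G(A)\to K_1^G(A[x])$ is an isomorphism.*

**Theorem B.** *If $A$ is a semilocal regular domain containing a field, with fraction field $K$, then $K_1^G(A)\to K_1^G(K)$ is injective.*

**Theorem C.** *Let $k$ be a field. Let $A$ be a semilocal regular domain that is a filtered colimit of smooth $k$-algebras, with fraction field $K$. Then $K_1^G(A\otimes_kB)\to K_1^G(K\otimes_kB)$ is injective for every $k$-algebra $B$.*

### Previous work

These are Theorems 1.1, 1.2 and 3.2 of Stavrova [St19]; the last is stated there for essentially smooth $A$. Earlier results are due to Suslin [Su] and Vorst [V] for $\mathrm{GL}_n$, to Abe [Ab] for most split groups, and to Stavrova [St14] for groups defined over a perfect ground field.

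As far as I know, [St19] contains the only proof of the general case. It has two substantial inputs.

1. **Panin's presentation theorem** [Pa, Theorem 2.5], extending [PSV]. Its proof uses nice triples, Bertini theorems (also over finite fields), and finite étale covers that equate two group schemes. This geometry has since been reworked and extended [Če, GL, Li], but the versions I know for non-constant groups still rely on Bertini arguments and an equating step.
2. **Monic inversion for $K_1^G$.** It is deduced from the $\mathbb P^1$-gluing theorem [St14, Theorem 1.1], which is proved by computations with relative root subschemes.

### What is new

The theorems are Stavrova's. The contribution here is a short direct proof of what is needed from each of the two inputs.

* In §3 we prove monic inversion by allowing rational exponents and conjugating by $\lambda(x^r)$ in small steps, for a single cocharacter $\lambda$. Each step is one Gauss decomposition. There are no root computations and no case distinctions by type.
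* In §4 we prove the presentation lemma by pulling $G$ back from a homogeneous space $\mathrm{SL}_N/H$. Along a path obtained by translating a point, the group is automatically constant. No Bertini theorem, projective compactification or equating cover is needed, and finite fields cost one substitution $x\mapsto x^Q-x$.

Several ideas are borrowed. The arguments of §2 go back to Quillen, Suslin and Vorst. The plan of Lemma 5 and the shape of its factorizations follow [Su, Ab, St14]. The rearrangement in Lemma 4 is modelled on Tavgen's rank reduction (see [SSV]). Versal torsors over $\mathrm{SL}_N/H$ are classical. Step 2 of §4 is a variant of the lemma of Lindel [L] and Ojanguren; compare [GL].

### Results quoted

Over a connected Noetherian base, isotropic rank $\ge2$ is equivalent to the following condition. There is a homomorphism $\sigma:\mathbb G_m^2\to G^{\rm der}$ whose projection to each adjoint simple factor of one, equivalently every, geometric fibre has finite kernel. (Multiply together the tori in the minimal normal semisimple subgroups.) In this form the hypothesis is stable under base change and descends through filtered colimits. The centralizer of $\sigma$ is a Levi subgroup of a parabolic whose relative root system has all components of rank $\ge2$, as required in [PS].

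We use the theorem of Petrov and Stavrova that makes $K_1^G$ well defined, and the dilation lemma by which they prove it. Both hold for an arbitrary algebra $R$ over the base.

* **(N)** [PS, Theorem 1]. The group $E(R)$ is the same for all strictly proper parabolic subgroups of $G_R$. Hence it is stable under automorphisms of $G_R$, and in particular normal.
* **(D)** [PS, Lemma 15], as formulated in [St14, §2.3]. Let $h\in R$ and $g\in E(R_h[z])$ with $g(0)=1$. For large $N$, the element $g(h^Nz)$ is the image of some $\tilde g\in E(R[z])$ with $\tilde g(0)=1$.

Like the original proof, we also use two classical theorems.

* **(F)** (Soulé, Margaux [M, Corollary 3.6]; for reductive groups see [St14, Theorem 3.1].) If $\kappa$ is a field, then $G(\kappa[x])=G(\kappa)E(\kappa[x])$.
* **(P)** (Popescu [SP, Tag 07GC].) A regular ring containing a perfect field $k$ is a filtered colimit of smooth $k$-algebras.

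Everything else is standard algebraic geometry and structure theory, including the following facts about reductive group schemes.

* **(S1)** Over an affine base, $U^\pm$ is isomorphic as a scheme to a vector bundle. It has a filtration whose quotients are vector groups with linear $P^\pm$-action [SGA3, XXVI, 2.1, 2.5].
* **(S2)** Over a local ring $R$, any opposite parabolics give a Gauss decomposition $G(R)=U^+(R)U^-(R)P^+(R)$. Any two pairs consisting of a minimal parabolic and a Levi subgroup of it are conjugate under $G(R)$ [SGA3, XXVI, 5.2, 5.7, 1.8].
* **(S3)** The centralizer of a homomorphism $\mu_n\to G$ is smooth, and its identity component is reductive [CGP, A.8.10, A.8.12], [Co, 3.1.3].

The functors $G$ and $E$ commute with filtered colimits. In §§2–3, $G$ is semisimple of isotropic rank $\ge2$ over a connected Noetherian ring, and all rings are algebras over that ring.

## 2. Three consequences of dilation

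**Lemma 1.** *Let $R$ be a ring and $h\in R$.*

(a) *If $g\in G(R[z])$ is elementary over $R_h[z]$ and $g(0)\in E(R)$, then $g(h^Nz)\in E(R[z])$ for large $N$.*

(b) *If $g\in G(R[x])$ is elementary over $R_{\mathfrak m}[x]$ for every maximal ideal $\mathfrak m$, and $g(0)=1$, then $g\in E(R[x])$.*

(c) *Let $R\to R'$ induce $R/h\cong R'/h$, with $h$ a nonzerodivisor in both rings. Let $g'\in G(R')$ be elementary over $R'_h$. Then there is $g\in G(R)$, elementary over $R_h$, with $g\equiv g'$ over $R'$.*

*Proof.* (a) We may assume $g(0)=1$. The element $\tilde g$ from (D) agrees with $g(h^Nz)$ both at $z=0$ and over $R_h$. Since $G$ is affine of finite type, the two become equal after a further substitution $z\mapsto h^Mz$.

(b) The elements $a\in R$ with $g(x+az)g(x)^{-1}\in E(R[x,z])$ form an ideal. By (a), applied over $R[x]$, this ideal lies in no maximal ideal. Take $a=1$ and set $x=0$.

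(c) We have $R/h^n\cong R'/h^n$ for all $n$. Hence $R=R_h\times_{R'_h}R'$, and $R_h\to R'_h/h^nR'$ is onto. By (S1) we can write $g'=w(v)$ with $w\in E(R[T_1,\dots,T_m])$ and $v\in(R'_h)^m$. Apply (D) over $R'[T]$ to $w(v-zT)w(v)^{-1}$ and set $z=1$. This gives $N$ with
$$w(v-h^NT)\,w(v)^{-1}\in E(R'[T]).$$
Specialize $T$ in $(R')^m$ so that $v-h^NT$ is the image of some $v_0\in R_h^m$. Then $g=w(v_0)\in E(R_h)$ maps into $E(R')g'\subset G(R')$. Therefore $g\in G(R)$. ∎

## 3. Monic inversion

**Proposition 2.** *Let $R$ be a ring and $h\in R[x]$ a monic polynomial. If $g\in G(R[x])$ is elementary over $R[x]_h$, then $g(0)\in E(R)$.*

Until the end of Lemma 5, the ring $R$ is local, with maximal ideal $\mathfrak m$ and residue field $\kappa$.

**A cocharacter.** By (N), we may take $P^\pm$ to be opposite minimal parabolics of $G_R$, with common Levi subgroup $L$. The sum $\nu$ of the coroots of $U^+$ is a central cocharacter of $L$ that depends only on $(P^+,L)$, so it is defined over $R$. Its weights on $U^+$ are positive.

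By (S2), some $w\in G(R)=E(R)L(R)$ conjugates $(P^-,L)$ to $(P^+,L)$, and hence $\nu^{-1}$ to $\nu$. We may take $w\in E(R)$. Then $\lambda=\nu^2$ satisfies
$$\lambda(z)=\nu(z)\,w\,\nu(z)^{-1}w^{-1}\in E(R[z^{\pm1}]).\tag{1}$$
Recall that $g\in P^+$ exactly when $\lambda(z)g\lambda(z)^{-1}$ is polynomial in $z$. The same holds for $P^-$ with $z^{-1}$.

**Rational exponents.** Let $\Lambda=\bigcup_nR[x^{\pm1/n}]$. Let $\Lambda^+$ and $\Lambda^-$ be the subrings with exponents $\ge0$ and $\le0$. Put $E^\pm=E(\Lambda^\pm)$, and let $E^\pm_{\mathfrak m}$ consist of the elements of $E^\pm$ that reduce to $1$ modulo $\mathfrak m$. An element $g\in G(\Lambda^\pm)$ has a constant term $g_0\in G(R)$. For $g\in G(\Lambda)$ and $r\in\mathbb Q$, put
$$g^{(r)}=\lambda(x^r)\,g\,\lambda(x^{-r}).$$
*Rescaling* means applying an automorphism $x\mapsto x^n$ of $\Lambda$, with $n\ge1$. It preserves $E^\pm$ and $E^\pm_{\mathfrak m}$, and replaces $r$ by $nr$.

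**Lemma 3.** *If $g\in E^+$ and $g^{(r)}\in G(\Lambda^+)$, then $g^{(r)}\in E^+$. The same holds with $-$ in place of $+$.*

*Proof.* The substitution $x\mapsto x^{-1}$ reduces the second assertion to the first. After rescaling, $g\in E(R[x])$ and $r$ is an integer, which we may assume nonzero. Put
$$\gamma(s,t)=\lambda(t)^r\,g(st)\,\lambda(t)^{-r}=\lambda(s)^{-r}\,g^{(r)}(st)\,\lambda(s)^r .$$
The first expression is polynomial in $s$ and the second in $t$, so $\gamma\in G(R[s,t])$. Consider
$$\delta(s,t,z)=\gamma(s,zt)\,\gamma(zs,t)^{-1}\in G(R[s,t,z]).$$
This is the commutator of $\lambda(z)^r$ and $\gamma(zs,t)$. By (1) and (N), it is elementary once $z$ is inverted.

Since $\gamma(0,t)$ is polynomial, $g(0)$ lies in $P^+$ or $P^-$. As $\lambda$ acts trivially on $P^\pm/U^\pm$, the element $\delta(0,t,z)$ lies in $U^+$ or $U^-$. The second expression for $\gamma$ gives the same conclusion for $\delta(s,0,z)$.

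By Lemma 1(a), both $\delta(z^Ns,t,z)$ and $\delta(s,z^Nt,z)$ are elementary for some $N\ge1$. Thus, over $R[x]$,
$$\gamma(x^i,x^{j+1})\equiv\gamma(x^{i+1},x^j)\qquad\text{if } i,j\ge0\text{ and }\max(i,j)\ge N.$$
This applies to all pairs with $i+j=2N-1$. Hence
$$g^{(r)}(x^{2N})=\gamma(1,x^{2N})\equiv\gamma(x^{2N},1)=g(x^{2N})\equiv1 ,$$
and so $g^{(r)}\in E^+$. ∎

**Lemma 4.** *The sets $\Theta=E^+E^-E^+$ and $\Omega=E^+_{\mathfrak m}E^-_{\mathfrak m}$ are stable under $g\mapsto g^{(r)}$ for every $r\in\mathbb Q$.*

*Proof.* Conjugation by $\lambda$ grades the coordinate ring of $G_R$. Choose finitely many homogeneous generators $\varphi_i$, of degrees $d_i$, so that
$$\varphi_i(g^{(r)})=x^{rd_i}\varphi_i(g).$$
The subgroup $P^+$ is cut out by the $\varphi_i$ with $d_i<0$, and $P^-$ by those with $d_i>0$. Let $\varepsilon=1/n$, where $n\ge1$ is divisible by every nonzero $d_i$. For $\rho\in\varepsilon\mathbb Z$, consider the group
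$$G_\rho=G(R[x^{\pm1}])^{(\rho)}=\{g\in G(\Lambda):\ \varphi_i(g)\in x^{\rho d_i}R[x^{\pm1}]\text{ for all }i\}.$$

Let $M_\rho\subset G_R$ be cut out by the $\varphi_i$ with $\rho d_i\notin\mathbb Z$. Then $M_\rho(R)\subset G_\rho$, and elements of $G_\rho\cap G(\Lambda^\pm)$ have constant terms in $M_\rho(R)$. The group $M_\rho$ is the centralizer of $\lambda(\mu_\ell)$, where $\ell$ is the denominator of $\rho$. By (S3), its identity component $M^\circ_\rho$ is reductive. The groups $P^\pm\cap M_\rho$ have connected fibres, because $\lambda$ contracts them onto $L$. They are therefore the opposite parabolics of $M_\rho^\circ$ defined by $\lambda$.

We first show:

> $(*)$ If $g\in E^\pm\cap G_\rho$ has constant term in $P^\pm$, then $g^{(\varepsilon)}\in E^\pm\cap G_{\rho+\varepsilon}$, with constant term in $M^\circ_{\rho+\varepsilon}$.

Take the upper signs; the other case is symmetric. If $d_i<0$, the exponents in $\varphi_i(g)$ are positive and lie in $\rho d_i+\mathbb Z\subset\varepsilon d_i\mathbb Z$. So they are at least $\varepsilon|d_i|$. Hence $g^{(\varepsilon)}\in G(\Lambda^+)$, and Lemma 3 gives $g^{(\varepsilon)}\in E^+$. If $d_i>0$, then $\varphi_i(g^{(\varepsilon)})$ has no constant term. So the constant term of $g^{(\varepsilon)}$ lies in $P^-\cap M_{\rho+\varepsilon}\subset M_{\rho+\varepsilon}^\circ$. This proves $(*)$.

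Now let $g\in\Theta$. After rescaling, and replacing $\lambda$ by $\lambda^{-1}$ if necessary, $r$ is a nonnegative integer and the three factors of $g$ have integer exponents. We show by induction on $\rho=0,\varepsilon,2\varepsilon,\dots$ that
$$g^{(\rho)}=abc,\qquad a,c\in E^+\cap G_\rho,\quad b\in E^-\cap G_\rho,\quad a_0,b_0,c_0\in M^\circ_\rho(R).$$
This holds for $\rho=0$, since $M_0=G_R$. Given it for $\rho$, Gauss decomposition in $M^\circ_\rho$ gives $a_0b_0c_0=uvp$ with $u\in U^+$, $v\in U^-$, $p\in P^+$. All three lie in $E(R)\cap M_\rho(R)$. Rewrite
$$abc=(a\,a_0^{-1}u)\cdot(u^{-1}a_0\,b\,c_0p^{-1})\cdot(p\,c_0^{-1}c).$$
The new factors have constant terms $u,v,p$. Applying $(*)$ to each gives the assertion for $\rho+\varepsilon$.

For $\Omega$, run the same induction with $c=p=1$ and with $a,b$ trivial modulo $\mathfrak m$. Since $R$ is local, $a_0b_0$ lies in the big cell of $M^\circ_\rho$. So $a_0b_0=uv$ with $u\in U^+$ and $v\in P^-$, both in $E(R)\cap M_\rho(R)$ and both trivial modulo $\mathfrak m$. The same rewriting applies. ∎

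**Lemma 5.** *Let $g_+\in G(R[x])$ and $g_-\in G(R[x^{-1}])$ satisfy $g_+g_-\in E(R[x^{\pm1}])$. Then $g_+\in E^+G(R)$.*

*Proof.* The groups $U^\pm(R)^{(r)}$, for $r\in\mathbb Q$, generate $U^\pm(\Lambda)$. Indeed, this can be checked on the vector group quotients in (S1), where $\lambda$ has nonzero weights. So the groups $E(R)^{(r)}$ generate $E(\Lambda)$.

The set $\Theta$ is stable under left multiplication by $E(R)$, and $\Omega$ is stable under conjugation by $E(R)$. By Lemma 4, the same holds for every $E(R)^{(r)}$. Therefore $\Theta=E(\Lambda)$, and $E(\Lambda)$ normalizes $\Omega$.

Moving a constant from $g_+$ to $g_-$, we may assume $g_+(1)=1$. Then $g_-(1)\in E(R)$. By (F), the reductions of $g_+$ and $g_-$ are elementary over $\kappa[x]$ and $\kappa[x^{-1}]$. Elementary elements lift by (S1). So, after multiplying $g_+$ on the left and $g_-$ on the right by elementary elements, both are trivial modulo $\mathfrak m$.

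Write $g_+g_-=abc$ with $a,c\in E^+$ and $b\in E^-$. Absorbing $b_0$ into $a$, assume $b_0=1$. Modulo $\mathfrak m$, the element $b$ equals $a^{-1}c^{-1}$, so it is constant and therefore trivial. Thus $b\in E^-_{\mathfrak m}$ and $ac\in E^+_{\mathfrak m}$, and
$$g_+g_-=(ac)(c^{-1}bc)\in E^+_{\mathfrak m}\,\Omega=\Omega.$$
Write $g_+g_-=e_+e_-$ with $e_\pm\in E^\pm$. Then $e_+^{-1}g_+=e_-g_-^{-1}$ lies in $G(\Lambda^+)\cap G(\Lambda^-)=G(R)$. ∎

*Proof of Proposition 2.* Now $R$ is arbitrary. Put $y=x^{-1}$ and $h^*=y^{\deg h}h\in1+yR[y]$. Apply Lemma 1(c) to $R[y]\to R[y^{\pm1}]$ and $h^*$. We obtain $g'(y)\in G(R[y])$, elementary over $R[y]_{h^*}$, with $g'\equiv g$ over $R[x^{\pm1}]$. In particular $g'(0)\equiv1$ and $g'(1)\equiv g(1)$.

By Lemma 5, for each maximal ideal $\mathfrak m$ there is $n\ge1$ such that $g(x^n)g(0)^{-1}$ is elementary over $R_{\mathfrak m}[x]$. This persists on a neighbourhood of $\mathfrak m$ and for all multiples of $n$. By quasi-compactness, one $n$ works for all $\mathfrak m$. Lemma 1(b) gives $g(x^n)\equiv g(0)$ over $R[x]$, so $g(1)\equiv g(0)$. Symmetrically, $g'(1)\equiv g'(0)$. Hence
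$$g(0)\equiv g(1)\equiv g'(1)\equiv g'(0)\equiv1.\qquad∎$$

## 4. The presentation lemma

This section uses no isotropy hypothesis.

**Proposition 6.** *Let $X=\operatorname{Spec}C$ be smooth and integral over a field $k$. Let $A$ be its semilocal ring at finitely many closed points, let $0\ne f\in C$, and let $G$ be a semisimple $C$-group. Then there are a monic $h\in A[x]$, an étale $A[x]$-algebra $D$, an $A$-algebra map $e:D\to A$ with $e(x)=0$, and a $k$-algebra map $p:C\to D$, such that:*

1. *$e\circ p$ is the localization map;*
2. *$A[x]/h\cong D/h$, and $p(f)$ divides $h$ in $D$;*
3. *$G\otimes_{C,p}D\cong G_A\otimes_AD$.*

*Proof.* If $\dim X=0$, take $D=A[x]$ and $h=1$. Otherwise, replace $f$ by a nonzero multiple that vanishes to order at least 2 at the given points. We may shrink $X$ around these points.

**Step 1. A homogeneous space.** Let $G^{\rm s}$ be the split form of $G$ over $k$, and embed the smooth affine group $H=\operatorname{Aut}(G^{\rm s})$ in some $\mathrm{SL}_N$. Put
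$$Y_n=\mathrm{SL}_N/H\times\mathbb A^n,\qquad \Gamma_n=\mathrm{SL}_N\times\mathbb G_a^n .$$
The variety $Y_n$ is smooth, geometrically integral and homogeneous under $\Gamma_n$. It is affine because $H^\circ$ is reductive [Ri].

Twisting $G^{\rm s}$ by the $H$-torsor $\Gamma_n\to Y_n$ gives a $\Gamma_n$-equivariant group scheme $\mathcal G$ on $Y_n$, pulled back from $Y_0$. So for points $\gamma$ of $\Gamma_n$ and $y$ of $Y_n$ with values in any $k$-scheme,
$$(\gamma y)^*\mathcal G\cong y^*\mathcal G.\tag{2}$$

The group $G$ is the twist of $G^{\rm s}$ by an $H$-torsor on $X$. The induced $\mathrm{SL}_N$-torsor is trivial over the semilocal ring $A$, hence over $X$ after shrinking. The $H$-torsor is then pulled back along a map $X\to\mathrm{SL}_N/H$. Combining this map with an embedding $X\subset\mathbb A^n$ gives a closed immersion $\iota:X\to Y_n$ with $\iota^*\mathcal G\cong G$.

Put $W=\Gamma_n\times X$, and define $\pi_0:W\to Y_n$ by $(\gamma,\xi)\mapsto\gamma\,\iota(\xi)$. By (2),
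$$\mathrm{pr}_X^*G\cong\pi_0^*\mathcal G.\tag{3}$$
Call $(1,\xi)$ a *marked point* if $\xi$ is one of the given points. Since $\iota$ is a closed immersion, the marked points are rational points of distinct closed fibres of $\pi_0$.

Since $H$ is smooth, so is $(\pi_0,\mathrm{pr}_X):W\to Y_n\times X$. Hence $\pi_0$ is smooth, of some relative dimension $d\ge1$, and $f$ is a nonzerodivisor on each of its fibres.

**Step 2. Making $f=0$ a monic hypersurface.** In the local ring of the fibre at each marked point, choose $d-1$ members of a regular system of parameters such that $f$ stays nonzero modulo them. This is possible by prime avoidance, one parameter at a time. After clearing denominators, the Chinese remainder theorem lifts these choices to functions $z_1,\dots,z_{d-1}$ on $W$. Put
$$\pi=(\pi_0,z_1,\dots,z_{d-1}):W\to Y_{n+d-1}=:Y=\operatorname{Spec}O .$$
At the marked points, $\pi$ is a smooth relative curve and $f$ is nonzero on the fibre. So $Z=V(f)$ is flat and quasi-finite over $Y$ at these points.

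Below, shrinking $W$ means passing to an affine neighbourhood of the marked points. Shrink it so that $Z\to Y$ is quasi-finite. By Zariski's main theorem, $Z$ is open in a finite $Y$-scheme $\bar Z$.

For each marked point $w$, the fibre of $\bar Z$ over $\pi(w)$ is Artinian. Choose a function $t$ on $\bar Z$ that, on each such fibre, generates the maximal ideal at $w$ and equals $1$ at the other points. Extend $t|_Z$ to $W$. Since $f$ vanishes to order at least 2, the function $t$ is a uniformizer at $w$ on the fibre of $\pi$. Thus
$$(\pi,t):W\to Y\times\mathbb A^1=\operatorname{Spec}O[t]$$
is étale at the marked points, separates them, and preserves their residue fields. Let $S$ be the semilocal ring of $W$ at the marked points, and $S_0$ that of $Y\times\mathbb A^1$ at their images. Then $S_0\to S$ is an isomorphism on completions.

The map $\bar Z\to Y\times\mathbb A^1$ is finite, and its fibre over $(\pi(w),0)$ is the single reduced rational point $w$. So its base change to $S_0$ is $\operatorname{Spec}S/f$, and $S_0\to S/f$ is onto by Nakayama's lemma.

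The ring $S/f$ is flat, hence torsion-free, over the normal domain $O$, and its element $t$ is integral over $O$. So the kernel of $O[t]\to S/f$ is generated by a monic polynomial $\eta$, the minimal polynomial of $t$ over $\operatorname{Frac}O$. We obtain
$$O[t]/\eta\ \subset\ S_0/\eta\ =\ S/f .$$
Comparing completions gives $\eta S=fS$.

Shrink $W$ so that it is étale over $O[t]$, the ideals $\eta\,\mathcal O(W)$ and $f\,\mathcal O(W)$ coincide, and $\mathcal O(W)/\eta$ injects into $S/\eta=S_0/\eta$. The algebra $\mathcal O(W)/\eta$ is finitely generated. Let $q\in O[t]\cap S_0^\times$ be a common denominator of its generators, and invert $q$ on $W$. Then
$$\mathcal O(W)/\eta=(O[t]/\eta)_q.\tag{4}$$
Since $q$ is a unit in $S_0$, it is a nonzerodivisor in $O[t]/\eta$. So $\eta$ and $q$ are coprime over $\operatorname{Frac}O$, and the ideal $(\eta,q)$ contains a nonzero element $r\in O$.

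The section $\xi\mapsto(1,\xi)$ defines $s:\operatorname{Spec}A\to W$. Let $(y,t_0)\in Y(A)\times A$ be its image. Then $q(y,t_0)\in A^\times$ and $y^*\mathcal G\cong G_A$.

**Step 3. A path from $(y,t_0)$ avoiding $\eta=q=0$.** Put $\Gamma=\Gamma_{n+d-1}$. Products of elementary matrices and translations give a dominant map $\omega:\mathbb A^m_k\to\Gamma$ with $\omega(0)=1$. By homogeneity, the polynomial $r(\omega(v)y)\in A[v_1,\dots,v_m]$ is nonzero modulo every maximal ideal of $A$. Substitute $v_i=x^{M^i}$, with $M$ larger than its degree. We get $\gamma\in\Gamma(k[x])$ with $\gamma(0)=1$ such that $r(\gamma y)\in A[x]$ is nonzero modulo every maximal ideal of $A$.

If $k$ is finite, also substitute $x\mapsto x^Q-x$. Here $Q>1$ is chosen so that $x^Q-x$ vanishes on every extension of $k$ with at most $\deg\eta$ elements. For any $k$, we now have $\gamma=1$ at every point of $\mathbb A^1_A$ whose residue field has at most $\deg\eta$ elements.

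Let $\Xi$ be the finite set of zeros of $r(\gamma y)$ in the closed fibres of $\mathbb A^1_A$. For each $\xi\in\Xi$, choose $\theta_\xi\in\kappa(\xi)$ such that $\eta$ and $q$ do not both vanish at $(\gamma(\xi)y,\theta_\xi)$:

* If $\gamma(\xi)=1$, take the image of $t_0$. Then $q$ does not vanish.
* Otherwise $\kappa(\xi)$ has more than $\deg\eta$ elements. Take a non-root of the monic polynomial $\eta(\gamma(\xi)y,t)$.

The points of $\Xi$ with $x=0$ fall under the first case. So the Chinese remainder theorem gives $\theta\in A[x]$ with $\theta(0)=t_0$ and $\theta(\xi)=\theta_\xi$ for all $\xi\in\Xi$. Add to $\theta$ a high power of a monic polynomial in $xk[x]$ that vanishes on $\Xi$. Then $\theta$ is monic of large degree, and therefore
$$h=\eta(\gamma y,\theta)\in A[x]$$
is monic.

Every maximal ideal of the finite $A$-algebra $A[x]/h$ lies in a closed fibre. If one contained $q(\gamma y,\theta)$, it would contain $r(\gamma y)$ and so belong to $\Xi$. This contradicts the choice of $\theta$. Hence $q(\gamma y,\theta)$ is a unit modulo $h$.

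Finally, put
$$D=\mathcal O(W)\otimes_{O[t]}A[x],$$
using the path $(\gamma y,\theta)$. Let $p$ come from $\mathrm{pr}_X$, and let $e$ be given by $s$ and $x\mapsto0$. Property 1 is clear. Property 2 follows from (4) and $\eta\,\mathcal O(W)=f\,\mathcal O(W)$. By (3) and (2),
$$G\otimes_{C,p}D\cong(\gamma y)^*\mathcal G\otimes_{A[x]}D\cong G_A\otimes_AD,$$
which is property 3. ∎

## 5. Proofs of the theorems

*Proof of Theorem C.* Let $g\in G(A\otimes_kB)$ be elementary over $K\otimes_kB$. Since $A\otimes_kB\subset K\otimes_kB$, it lies in the closed subgroup $G^{\rm der}$. So we may assume that $G$ is semisimple.

The element $g$ is elementary over $A_f\otimes_kB$ for some $f\ne0$. The data $G,\sigma,g,f$ and this property descend to a smooth $k$-algebra $C$, which we may take to be a domain. For each maximal ideal of $A$, choose a maximal ideal of $C$ containing its preimage. Then $C\to A$ factors through the semilocal ring of $C$ at the chosen ideals, and we may replace $A$ by that ring.

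Apply Proposition 6, and put $R=A\otimes_kB$ and $D'=D\otimes_kB$. The isomorphism in property 3 carries $p(g)$ to an element $g'\in G_A(D')$. By property 2 and (N), this element is elementary over $D'_h$.

The map $R[x]\to D'$ is flat and is an isomorphism modulo the monic polynomial $h$. So Lemma 1(c) gives $g''\in G(R[x])$, elementary over $R[x]_h$, with $g''\equiv g'$ over $D'$. Applying $e$ and then Proposition 2, we get
$$e(g')\equiv g''(0)\equiv1 .$$
By property 1, $e(g')$ is the image of $g$ under an automorphism of $G_A$. By (N), $g\in E(R)$. ∎

*Proof of Theorem B.* By (P), Theorem C applies with $k$ the prime field and $B=k$. ∎

*Proof of Theorem A.* A regular ring is a finite product of domains, so assume that $A$ is a domain, with fraction field $K$. Evaluation at $0$ is a left inverse of $K_1^G(A)\to K_1^G(A[x])$. It remains to show that every $g\in G(A[x])$ with $g(0)=1$ is elementary.

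By (F), $g$ is elementary over $K[x]$. In particular it lies in $G^{\rm der}$, so we may assume that $G$ is semisimple. Let $k$ be the prime field. By (P) and Theorem C with $B=k[x]$, the element $g$ is elementary over $A_{\mathfrak m}[x]$ for every maximal ideal $\mathfrak m$. Lemma 1(b) gives $g\in E(A[x])$. ∎
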